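\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\an}{\mathfrak{an}}

\title{Hodge decompositions and de Rham cohomology\\ of weak stable foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a Hodge decomposition of the de Rham complex, with arbitrary coefficients, of every smooth foliation of a closed manifold which is expanded transversely by a flow along its leaves. This includes all smooth weak stable foliations, and it settles the cases left open by Maruhashi and Tsutaya for hyperbolic surfaces. For these surfaces we compute the cohomology with coefficients in every finite dimensional representation. The construction also works in finite transverse regularity above a sharp threshold, and gives the cohomology of the weak stable foliation of every codimension one Anosov flow on an orientable closed manifold. As an application we solve the problem of Haefliger and Li for hyperbolic manifolds of all dimensions. The answer is negative exactly for $3$-manifolds with positive first Betti number.
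\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{What is proved in this paper}
Let $\F$ be a foliation of a closed manifold $M$ and $V$ be a complex vector bundle with a flat $\F$-partial connection. Let $(\Omega^*(\F;V),d)$ be the complex of $V$-valued leafwise forms and $H^*(\F;V)$ be its cohomology. By a \emph{Hodge decomposition} we mean a continuous operator $\delta$ of degree $-1$ and a continuous finite rank projection $p$ of degree $0$ such that
\begin{equation}\label{hodge}
d\delta+\delta d=\id-p,\quad\delta^2=0,\quad dp=pd=\delta p=p\delta=0.
\end{equation}
Then $\Omega^*(\F;V)=\im p\oplus\im d\oplus\im\delta$ and $H^*(\F;V)\simeq\im p=\ker(d\delta+\delta d)$.

In \cite{MT} Maruhashi and Tsutaya studied the weak stable foliation of the geodesic flow of a closed hyperbolic surface. Its leaves are the orbits in $\Gamma\backslash\PSL(2,\R)$ of the upper triangular group, whose Lie algebra $\an$ has a basis $H,E$ with $[H,E]=E$. They computed the cohomology for the characters of $\an$, for $\an$ and for $\mathfrak{sl}(2,\R)$. They found Hodge decompositions for $\an\otimes\C$ and for the characters outside an infinite set determined by the Laplace spectrum. The group $H^1(\F;\R)$ had been computed by Matsumoto and Mitsumatsu \cite{MM}; for $H^2(\F;\R)$ see also \cite{Mat,dS}.

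We remove the restrictions on the coefficient, the dimension and the homogeneity. Let $N=TM/T\F$. We call a $C^\infty$ flow $\varphi_t$ \emph{transversely expanding} if its generator $X$ is tangent to $\F$ and, for some $C,\kappa>0$,
\begin{equation*}
n_t(z):=\lVert D\varphi_{-t}|_{N_z}\rVert\leq Ce^{-\kappa t}\qquad(z\in M,\ t\geq0).
\end{equation*}

\begin{thm}\label{A}
Let $\F$ be a $C^\infty$ foliation of a closed manifold with a transversely expanding flow. Then $\Omega^*(\F;V)$ has a Hodge decomposition for every $V$. For all sufficiently large noninteger $r$ we have $\lVert\delta\omega\rVert_{C^r}\leq C_r\lVert\omega\rVert_{C^{r+1}}$ for every $\omega$, and
\begin{equation*}
\lVert\delta\omega\rVert_{C^r}\leq C_r\lVert\omega\rVert_{C^r}\quad\text{for every exact $\omega$.}
\end{equation*}
\end{thm}

Thus $d\eta=\omega$ is solved without loss of derivatives. The theorem applies to every $C^\infty$ weak stable foliation of an Anosov flow or of a Weyl chamber flow on a closed manifold. It also applies to the orbit foliation of any parabolic subgroup on $\Gamma\backslash G$, for $G$ semisimple and $\Gamma$ a cocompact lattice.

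For homogeneous coefficients on locally symmetric spaces, finite dimensionality of the cohomology is not new. It follows from the work of Bunke and Olbrich \cite{BO1,BO2,BO3} on the cohomology of $\Gamma$ with values in globalizations of Harish-Chandra modules, and \cite{BO2} contains dimension formulas for Fuchsian groups and principal series. Leafwise complexes for a general semisimple group are also considered in Maruhashi's report \cite{Mar}. What Theorem \ref{A} adds in that setting is the operator $\delta$ with its estimates.

The next theorem extends the computations of \cite{MT} to all representations.

\begin{thm}\label{B}
Let $\Sigma$ be a connected oriented closed hyperbolic surface of genus $g$, $m_\nu$ be the multiplicity of $\nu$ as an eigenvalue of its Laplacian, and $\F$ be the weak stable foliation. Let $V$ be a finite dimensional complex representation of $\an$, on which $H$ acts by $H_V$. Then $H^0(\F;V)=H^0(\an;V)$, and for $k=1,2$,
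\begin{align*}
\dim H^k(\F;V)&=\dim H^k(\an;V)+2g\dim\ker H_V\\
&\quad+\sum_{j\geq1}(2j+1)(2g-2)\dim\ker(H_V+j)\\
&\quad+\sum_{\nu>0}m_\nu\dim\ker(H_V^2-H_V+\nu).
\end{align*}
\end{thm}

In variable curvature the weak stable foliation is in general not $C^2$. So we use the complex $\Omega^*_r(\F;V)$ of forms all of whose leafwise derivatives are $C^r$, and write $H^*_r(\F;V)$ for its cohomology. The precise definitions are in Section \ref{forms}. Recall that the winding cycle of an invariant measure $\mu$ is the homology class $c\mapsto\int c(X)\,d\mu$, where $c$ runs over closed $1$-forms.

\begin{thm}\label{Cthm}
Let $\varphi_t$ be a $C^\infty$ Anosov flow with one dimensional unstable bundle on a connected orientable closed manifold $M$ of dimension $m+1$. Let $a$ be the number of its attractors and $w$ be the dimension of the span of the winding cycles of their SRB measures. The weak stable foliation $\F$ is of class $C^{\infty,\rho}$ for some $\rho\in(1,2)$. For $1<r\leq\rho$ the complex $\Omega^*_r(\F;\C)$ has a Hodge decomposition, and
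\begin{equation*}
\dim H^k_r(\F;\C)=
\begin{cases}
b_k(M)&k\leq m-2\\
b_{m-1}(M)+a-w&k=m-1\\
b_m(M)+a-w-1&k=m.
\end{cases}
\end{equation*}
\end{thm}

This covers all Anosov flows on orientable closed $3$-manifolds, transitive or not. For the geodesic flow of any oriented negatively curved surface of genus $g$ we have $a=1$ and $w=0$. The dimensions are then $1$, $2g+1$, $2g$, as in \cite{MT}. The condition $r>1$ is sharp: for a hyperbolic surface and $0<r<1$, the space $H^1_r(\F;\C)$ is infinite dimensional (Proposition \ref{sharp}).

The closest earlier results concern Pollicott--Ruelle resonant forms. Following Dyatlov and Zworski \cite{DZ}, Ceki\'c and Paternain \cite{CP} computed the space of resonant $1$-forms at zero for transitive Anosov flows in dimension three. Its dimension is $b_1(M)+1-w$, which agrees with our $\dim H^1_r$. We do not use their results.

\begin{thm}\label{D}
Let $\Sigma$ be a connected oriented closed hyperbolic manifold of dimension $n+1\geq2$, $\F$ be the weak stable foliation of $T^1\Sigma$, and $\alpha$ be the restriction of the contact form to the leaves. Pullback from $\Sigma$ and multiplication by $[\alpha]$ give an isomorphism of graded algebras
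\begin{equation*}
H^*(\F;\C)\simeq\bigl(H^*(\Sigma;\C)/H^{n+1}(\Sigma;\C)\bigr)\otimes{\textstyle\bigwedge}[\alpha].
\end{equation*}
\end{thm}

The dimensions in Theorem \ref{D} should also be accessible by the methods of \cite{BO1,BO2}. We derive the theorem from the same computation as Theorem \ref{Cthm}, and use it in the application below.

\subsection{How the decompositions are constructed}
The construction in \cite{MT} rests on the Casimir element. Ours is dynamical. Let $U_t=\varphi_{-t}^*$, and let $K$ be a leafwise version of de Rham's regularization \cite{dR}. Both are chain homotopic to the identity. The operator $K$ smooths along the leaves, while $U_t$ shrinks transverse derivatives. Hence $T=KU_t$ has small essential spectral radius on $C^r$, and we can invert $\id-T$ off a finite dimensional subcomplex. The estimate for $T$ is of the kind familiar from transfer operators; see Ruelle \cite{Rue} and Gou\"ezel--Liverani \cite{GL}.

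For Theorems \ref{Cthm} and \ref{D} we first take the coefficient $\det N^*$, for which $T$ is a Markov operator in top degree. We then pass to the trivial coefficient by exact sequences.

\subsection{An application}
Call a $C^\infty$ Riemannian metric of $T\F$ \emph{minimizable} if it extends to a $C^\infty$ metric of $M$ for which all leaves are minimal. The foliation is \emph{totally minimizable} if all such metrics are minimizable. Haefliger and Li \cite{Hae,HL} studied this property for hyperbolic surfaces, and it was established for them in \cite{MT}.

\begin{thm}\label{Ethm}
The foliation in Theorem \ref{D} is totally minimizable unless $\dim\Sigma=3$ and $b_1(\Sigma)>0$. If $\dim\Sigma=3$, a metric of $T\F$ is minimizable if and only if its volume form is leafwise exact. This amounts to $b_1(\Sigma)$ independent linear conditions on the volume form.
\end{thm}

As in \cite{Hae}, the proof goes through invariant currents; for such currents see also Lott \cite{Lo}. Dimension three is also exceptional for the resonant states studied by K\"uster and Weich \cite{KW}. We do not decide total minimizability for the other locally symmetric spaces.

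\subsection{Convention and notations}
\begin{itemize}
\item We write $m=\dim\F$, and $q\geq1$ for the codimension.
\item Coefficients are complex. Dimensions for real coefficients follow by complexification.
\item The regularity exponents $r,\rho,\sigma$ of function spaces are positive nonintegers or $\infty$.
\item Our element $H$ is $\sqrt2$ times the one in \cite{MT}.
\end{itemize}

\section{Leafwise forms of finite transverse regularity}\label{forms}
In this section we define the complexes and two operators homotopic to the identity.

\subsection{The complex}
A function $f(x,y)$ on an open subset of $\R^m\times\R^q$ is of \emph{class $C^{\infty,r}$} if every derivative $\partial_x^af$ is locally $C^r$. Let $\rho>1$. A foliation is of class $C^{\infty,\rho}$ if it has $C^1$ foliated charts $\Phi(x,y)$, with plaques $\{y=\mathrm{const}\}$, which are of class $C^{\infty,\rho}$ as maps to $M$. By the implicit function theorem, changes of charts and $C^\infty$ diffeomorphisms preserving $\F$ then have the local form $(\xi(x,y),h(y))$, with $\xi$ of class $C^{\infty,\rho}$ and $h$ of class $C^\rho$.

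A \emph{coefficient of class $C^\sigma$}, $\sigma\leq\rho$, is a vector bundle $V$ with trivializations over foliated charts whose transition functions are locally $C^\sigma$ functions of $y$ alone. For $\sigma=\infty$ this is the same as a bundle with a flat partial connection. The bundles $\bigwedge^jN^*$ are coefficients of class $C^{\rho-1}$.

For $r\leq\sigma$ let $\Omega^k_r=\Omega^k_r(\F;V)$ be the Fr\'echet space of sections of $\bigwedge^kT^*\F\otimes V$ of class $C^{\infty,r}$. The differential is $d_x$ in the charts. For $r<\infty$ let $B^k_r\supset\Omega^k_r$ be the Banach space of $C^r$ sections.

Fix Riemannian metrics, finitely many charts $\Phi_i$ defined on boxes, and a subordinate smooth partition of unity $\chi_i$. We assume that each $\Phi_i$, with its trivialization of $V$, extends to a larger box. Write $r=l+\beta$ with $l$ an integer and $0<\beta<1$. For compactly supported $f$ put
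\begin{equation*}
[f]_r=\sup_{x,\ y\neq y'}\frac{\lVert D_y^lf(x,y)-D_y^lf(x,y')\rVert}{\lvert y-y'\rvert^\beta},
\end{equation*}
using the operator norm of multilinear maps. Let $\lVert f\rVert_r$ be the sum of $[f]_r$, the $C^l$ norm, the $\beta$-H\"older seminorm of $D^l_yf$ in $x$, and the $\beta$-H\"older seminorms of the other derivatives of order $l$. Then $\lVert\omega\rVert_r=\max_i\lVert\chi_i\omega\rVert_r$ is a norm defining $B_r$.

\subsection{Two homotopies}
Let $Y$ be a vector field tangent to $\F$ which is either $C^\infty$ on $M$, or smooth and compactly supported in one of the charts. Its flow acts on forms by pullback and parallel transport. Cartan's formula on the leaves gives
\begin{equation}\label{cartan}
\exp(sY)^*-\id=dS_Y+S_Yd,\qquad S_Y=\int_0^s\iota_Y\exp(s'Y)^*\,ds'.
\end{equation}
The operators $\exp(sY)^*$ and $S_Y$ are continuous on $B_r$ and on $\Omega_r$.

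Choose fields $Y_1,\ldots,Y_I$ of the second kind which span $T\F$ at every point. Put $\psi_u=\exp(u_1Y_1)\circ\cdots\circ\exp(u_IY_I)$ and
\begin{equation*}
K=\int_{\R^I}\chi(u)\,\psi_u^*\,du,
\end{equation*}
where $\chi\geq0$ is smooth, has integral $1$ and is supported very near $0$. Applying \eqref{cartan} to each factor, we get $\id-K=dS_0+S_0d$ with $S_0$ continuous on $B_r$ and on $\Omega_r$.

\begin{lem}\label{kernel}
In the chart $\Phi_i$ we have $\chi_iK\omega(x,y)=\int k_i(x,x',y)\,\omega(x',y)\,dx'$. The kernel $k_i$ has compact support, and all its derivatives in $(x,x')$ are $C^\rho$.
\end{lem}

\begin{proof}
For small $u$, the map $\psi_u$ moves each point of $\supp\chi_i$ inside its plaque. So
\begin{equation*}
\psi_u^*\omega(x,y)=A(x,u,y)\,\omega(\xi(x,u,y),y),
\end{equation*}
where $A$ and $\xi$ are of class $C^{\infty,\rho}$ with $(x,u)$ as the smooth variables. Since the $Y_j$ span $T\F$, the map $u\mapsto\xi$ is a submersion. After a partition of unity we can take $x'=\xi$ and $I-m$ of the $u_j$ as variables of integration. Integrating out the latter gives $k_i$.
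\end{proof}

Now let $\varphi_t$ be a transversely expanding flow. For $t>0$ put
\begin{equation}\label{TS}
U_t=\varphi_{-t}^*,\qquad T=KU_t,\qquad S=S_0U_t+\int_0^t\iota_XU_s\,ds.
\end{equation}
Then $T$ commutes with $d$, and
\begin{equation}\label{homotopy}
\id-T=dS+Sd\quad\text{on $\Omega_r$.}
\end{equation}

\section{Construction of Hodge decompositions}
In this section we prove a general form of Theorem \ref{A}. The foliation is of class $C^{\infty,\rho}$ with a transversely expanding flow, and $V$ is of class $C^\sigma$.

\subsection{An estimate for $T$}
For a $k$-form $\omega$, the value $U_t\omega(z)$ is the image of $\omega(\varphi_{-t}z)$ under a linear map. Let $e^k_t(z)$ be the norm of this map. For real $r\geq0$ put
\begin{equation*}
\Theta^k_r(t)=\sup_D\int_De^k_t\,n_t^r\,d\vol_D,\qquad\Theta_r(t)=\max_k\Theta^k_r(t),
\end{equation*}
where $D$ runs over the plaques of the charts $\Phi_i$.

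\begin{lem}\label{LY}
There are constants $C_0,\Lambda\geq1$, independent of $r$ and $t$, with the following property. For finite $r=l+\beta\leq\sigma$, the operator $T\colon B_r\to\Omega_r$ is continuous, and for $\omega\in B^k_r$,
\begin{align}
\lVert T\omega\rVert_{C^0}&\leq C_0\Theta^k_0(t)\lVert\omega\rVert_{C^0},\label{sup}\\
\lVert T\omega\rVert_r&\leq C_0\Lambda^r\Theta_r(t)\lVert\omega\rVert_r+C_{r,t}\lVert\omega\rVert_{C^l}.\label{ly}
\end{align}
\end{lem}

\begin{proof}
Fix $i,j$ and put $f=\chi_j\omega$, read in the chart $\Phi_j$. Consider the compact set of points $(x',y)$ which lie in the projection of $\supp k_i$ and are sent into $\supp\chi_j$ by $\varphi_{-t}$. Cover it by finitely many boxes on each of which $\varphi_{-t}$ takes values in the chart $\Phi_j$ and has the form $(\xi_\nu(x',y),h_\nu(y))$. Take smooth functions $\tau_\nu\geq0$ supported in these boxes with $\sum\tau_\nu\leq1$, and with equality on the compact set.

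Insert the $\tau_\nu$ in Lemma \ref{kernel} and use $\xi=\xi_\nu(x',y)$ as the variable. We get
\begin{equation}\label{local}
\chi_iTf(x,y)=\sum_\nu\int\tilde k_\nu(x,\xi,y)\,f(\xi,h_\nu(y))\,d\xi,
\end{equation}
where $\tilde k_\nu$ has compact support and all its derivatives in $(x,\xi)$ are $C^\sigma$. Changing the variable back and using $\sum\tau_\nu\leq1$, we get
\begin{equation}\label{mass}
\sum_\nu\int\lVert\tilde k_\nu(x,\xi,y)\rVert\,\lVert Dh_\nu(y)\rVert^s\,d\xi\leq C\Lambda^s\Theta^k_s(t)\qquad(s\geq0).
\end{equation}
Here $C$ and $\Lambda$ only involve $\sup\lVert k_i\rVert$ and the comparison of the metrics with the norms in the charts. The case $s=0$ gives \eqref{sup}.

In \eqref{local} all derivatives in $x$ fall on the kernel. Hence $T\colon B_r\to\Omega_r$ is continuous, and $\partial_x^a\partial_y^b(\chi_iTf)$ is bounded by a multiple of $\lVert f\rVert_{C^l}$ for every $a$ and every $\lvert b\rvert\leq l$. This bounds all parts of $\lVert\chi_iTf\rVert_r$ except $[\chi_iTf]_r$.

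The derivative $D_y^l$ of the integrand in \eqref{local} is
\begin{equation*}
\tilde k_\nu(x,\xi,y)\,(D^l_yf)(\xi,h_\nu(y))\bigl(Dh_\nu(y),\ldots,Dh_\nu(y)\bigr)
\end{equation*}
plus derivatives of $f$ of order less than $l$ multiplied by $C^\beta$ functions. The H\"older quotients in $y$ of the latter terms are at most $C_{r,t}\lVert f\rVert_{C^l}$. The same holds for the contributions of the variation of $\tilde k_\nu$ and $Dh_\nu$ in the displayed term.

Since $Dh_\nu$ is continuous and invertible, there is $\epsilon>0$ such that
\begin{equation*}
\lvert h_\nu(y)-h_\nu(y')\rvert\leq2\lVert Dh_\nu(y)\rVert\,\lvert y-y'\rvert
\end{equation*}
for $y$ in the relevant supports and $\lvert y-y'\rvert<\epsilon$. For such pairs, the variation of $D^l_yf$ contributes at most $2\lVert\tilde k_\nu\rVert\lVert Dh_\nu(y)\rVert^r[f]_r$ to the quotient, and we apply \eqref{mass}. The pairs with $\lvert y-y'\rvert\geq\epsilon$ are controlled by the $C^l$ norm. Summing over $j$ gives \eqref{ly}.
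\end{proof}

\subsection{The general theorem}
\begin{thm}\label{general}
Assume that $\Theta_{r_0}(t)\to0$ as $t\to\infty$ for some real $r_0\in(0,\sigma)$. Then there are operators $\delta$ and $p$ which form a Hodge decomposition of $\Omega^*_r$ for every $r\in(r_0,\sigma]$. The space $\im p$ lies in $\Omega^*_\sigma$ and does not depend on $r$. Moreover $\delta=QdQ$ for an operator $Q$ such that $p$ and $Q$ are bounded on $B_r$ for all finite $r\in(r_0,\sigma]$, and $\delta\omega=Q\omega$ for exact $\omega$.
\end{thm}

\begin{proof}
For $r\geq r_0$ we have $\Lambda^r\Theta_r(t)\leq\Lambda^{r_0}\Theta_{r_0}(t)(\Lambda\sup n_t)^{r-r_0}$. So for every sufficiently large $t$,
\begin{equation}\label{half}
\lVert T\omega\rVert_r\leq\tfrac12\lVert\omega\rVert_r+C_r\lVert\omega\rVert_{C^l}
\end{equation}
holds for all finite $r\in(r_0,\sigma]$ at once. Fix such a $t$.

The inclusion $C^r\subset C^l$ is compact. Hence for $\lvert z\rvert>\frac12$, the operator $z-T$ on $B_r$ has finite dimensional kernel and closed range. It is invertible for large $z$, so it is Fredholm of index $0$. By the analytic Fredholm theorem, $(z-T)^{-1}$ is meromorphic on $\lvert z\rvert>\frac12$ with finite rank polar parts. Integrating over a small circle around $1$, define
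\begin{equation*}
\Pi=\frac1{2\pi i}\oint(z-T)^{-1}dz,\qquad R=\frac1{2\pi i}\oint\frac{(z-T)^{-1}}{z-1}\,dz.
\end{equation*}
Then $\Pi$ is a finite rank projection and $(\id-T)R=\id-\Pi$. The resolvents for different $r$ are restrictions of one another, so the same holds for $\Pi$ and $R$.

The identity $(z-T)^{-1}=z^{-1}+z^{-1}T(z-T)^{-1}$ and Lemma \ref{LY} show that $\im\Pi\subset\Omega_r$ and that the resolvent is continuous on $\Omega_r$. It commutes with $d$ there, because $T$ does. So $\Pi$ and $R$ are continuous chain maps of $\Omega_r$, and \eqref{homotopy} gives
\begin{equation}\label{reduce}
d(SR)+(SR)d=\id-\Pi.
\end{equation}

Let $r_0<r''<r<r'$. By mollification, $B_{r'}$ is dense in $B_r$ for the norm of $B_{r''}$. Since $\Pi B_{r'}$ is finite dimensional, $\Pi B_r=\Pi B_{r'}$. Thus $\im\Pi$ is independent of $r$ and lies in $\Omega_\sigma$.

Choose a Hodge decomposition $\delta_0,p_0$ of the finite dimensional complex $\im\Pi$, for instance by means of an inner product. Put
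\begin{equation*}
p=p_0\Pi,\qquad Q=(\id-p)(SR+\delta_0\Pi)(\id-p).
\end{equation*}
Then $dQ+Qd=\id-p$ and $dp=pd=Qp=pQ=0$. It follows that $dQd=d$ and $dQ^2=Q^2d$. Therefore $\delta=QdQ$ satisfies $d\delta=dQ$, $\delta d=Qd$ and $\delta^2=Q^3d^2Q=0$. This proves \eqref{hodge}. If $\omega$ is exact, then $dQ\omega=\omega$, so $\delta\omega=Q\omega$. The case $r=\infty$ follows by intersecting over finite $r$.
\end{proof}

\begin{rem}\label{vanish}
By \eqref{reduce}, the complex $\im\Pi$ has cohomology $H^*_r(\F;V)$. If in addition $\Theta^k_0(t)\to0$, we can choose $t$ so that $T$ is a strict contraction of the $C^0$ norm in degree $k$. Then $1$ is not an eigenvalue in this degree, and $H^k_r(\F;V)=0$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{A}]
By compactness and the group property, $e^k_t\leq Ce^{Ct}$. Since $n_t\leq Ce^{-\kappa t}$, we have $\Theta_{r_0}(t)\to0$ for large $r_0$. Apply Theorem \ref{general} with $\sigma=\infty$. The two estimates follow from $\delta=QdQ$ and from $\delta=Q$ on exact forms.
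\end{proof}

Let $G$ be a connected semisimple Lie group with finite center, $\Gamma$ be a cocompact lattice and $P$ be a proper parabolic subgroup. Take $X$ in the split center of a Levi subalgebra of $\mathfrak p$, acting with positive eigenvalues on the nilradical. Right translation by $\exp tX$ acts on $\mathfrak g/\mathfrak p$ by $\mathrm{Ad}(\exp(-tX))$, which is expanding. So Theorem \ref{A} applies to the orbit foliation of $P$ on $\Gamma\backslash G$. If $\Gamma$ is torsion free, the flow descends to the quotient by any compact subgroup of the Levi factor. This covers the Weyl chamber flows.

\section{Computation for a hyperbolic surface with arbitrary coefficients}
In this section $M=\Gamma\backslash\PSL(2,\R)$, and $\Omega^*(\F;V)$ is the Chevalley--Eilenberg complex of the $\an$-module $C^\infty(M)\otimes V$. If $\theta_H,\theta_E$ is the basis dual to $H,E$, then
\begin{equation}\label{CE}
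df=Hf\,\theta_H+Ef\,\theta_E,\qquad d(f_1\theta_H+f_2\theta_E)=(Hf_2-f_2-Ef_1)\,\theta_H\wedge\theta_E.
\end{equation}

\subsection{Facts from representation theory}
The space $L^2(M)$ is an orthogonal sum of the following irreducible representations \cite[Section 5.3]{MT}:
\begin{itemize}
\item the trivial one, once;
\item the discrete series $D_{j+1}^\pm$, $j\geq0$, with total multiplicity $2g$ for $j=0$ and $(2j+1)(2g-2)$ for $j\geq1$;
\item a principal or complementary series representation for each $\nu>0$, with multiplicity $m_\nu$.
\end{itemize}
Let $W$ be the space of smooth vectors of a nontrivial summand. By Flaminio and Forni \cite{FF}, in the form stated in \cite[Section 6.3]{MT}, the operator $E$ is injective on $W$. Moreover $J=W/EW$ is isomorphic to $\C[H]/(F(H))$ as a $\C[H]$-module, where
\begin{equation*}
F(s)=s-j-1\ \ \text{for $D^\pm_{j+1}$},\qquad F(s)=s^2-s+\nu\ \ \text{for the parameter $\nu$}.
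\end{equation*}
Since $\nu>0$, two roots of $F$ never differ by a nonzero integer.

\subsection{Proof of Theorem \ref{B}}
\begin{lem}\label{irr}
We have $H^0(\an;W\otimes V)=0$. For $k=1,2$, the dimension of $H^k(\an;W\otimes V)$ is $\dim\ker F(1-H_V)$.
\end{lem}

\begin{proof}
The relation $[H,E]=E$ implies that $E^e=0$ on $V$ for some $e$. Filtering $V$, we see that $E$ is injective on $W\otimes V$. By \eqref{CE}, $H^0$ vanishes, and $H^1$ and $H^2$ are the kernel and cokernel of $H-1$ on $J_V=(W\otimes V)/E(W\otimes V)$.

Put $W_e=W/E^eW$. Its subquotient $E^iW/E^{i+1}W$ is $J$ with $H$ shifted by $i$. Let $\tilde J\subset W_e$ be the sum of the generalized eigenspaces of $H$ for the roots of $F$. By the remark on the roots, $\tilde J\simeq J$ and $W_e=\bigoplus_{i<e}E^i\tilde J$. So $W_e$ is free over $\C[E]/(E^e)$ on $\tilde J$.

The relations defining $J_V$ are $Ew\otimes v=-w\otimes Ev$. Hence $J_V$ is a tensor product of $W_e$ and $V$ over $\C[E]/(E^e)$, and $J_V\simeq J\otimes V$ as $H$-modules. Since $J^*\simeq\C[s]/(F)$, the kernel of $H-1$ on $J\otimes V$ is the space of $\C[s]$-linear maps from $\C[s]/(F)$ to $V$, where $s$ acts by $1-H_V$. This space is $\ker F(1-H_V)$. The cokernel has the same dimension.
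\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The orthogonal projections $e_i$ onto the irreducible summands act as continuous chain maps of $\Omega^*(\F;V)$. They commute with the Lie algebra of $\PSL(2,\R)$. So $\sum_ie_i\omega$ converges to $\omega$ in every Sobolev norm, hence in $C^\infty$. By Theorem \ref{A} the cohomology is finite dimensional and Hausdorff. The $e_i$ therefore induce orthogonal idempotents on it, of which finitely many are nonzero, and whose sum is the identity.

Thus $H^*(\F;V)$ is the direct sum of the cohomologies of the summands. The trivial summand gives $H^*(\an;V)$. For the others use Lemma \ref{irr}, noting that $F(1-H_V)$ is $-(H_V+j)$ or $H_V^2-H_V+\nu$.
\end{proof}

\subsection{Sharpness of the regularity}
The integral in the next proof is the one used in \cite{MM}.

\begin{prop}\label{sharp}
For a hyperbolic surface and $0<r<1$, the space $H^1_r(\F;\C)$ is infinite dimensional.
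\end{prop}

\begin{proof}
Let $\varphi_t$ be the flow of $H$, so that $E(f\circ\varphi_t)=e^{-t}(Ef)\circ\varphi_t$. For $f_1\in C^\infty(M)$ put
\begin{equation*}
f_2=-\int_0^\infty e^{-t}(Ef_1)\circ\varphi_t\,dt.
\end{equation*}
For smooth $f$ we have $\lVert f\circ\varphi_t\rVert_{C^r}\leq Ce^{rt}\lVert f\rVert_{C^1}$. Hence $f_2$ and all its derivatives by $H$ and $E$ are $C^r$. Integration by parts gives $Hf_2-f_2=Ef_1$, so $f_1\theta_H+f_2\theta_E$ is closed. Its periods on the closed orbits of $\varphi_t$ are the integrals of $f_1$, and any finitely many of these can be prescribed. Exact forms have zero periods.
\end{proof}

\section{Computation of $H^*(\F;\det N^*)$ for an Anosov flow}
In this section $\varphi_t$ is a $C^\infty$ Anosov flow on a connected oriented closed manifold. We assume that its weak stable foliation $\F$ is of class $C^{\infty,\rho}$ with $\rho>1$. The codimension $q$ is arbitrary. Put $L=\bigwedge^qN^*$. We regard elements of $\Omega^k_r(\F;L)$ as $(k+q)$-forms on $M$, writing the leafwise factor first.

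\subsection{Facts from hyperbolic dynamics}
We use the following results of Bowen and Ruelle \cite{BR}. The flow has finitely many attractors $\Lambda_1,\ldots,\Lambda_a$. Their basins $O_i$ are disjoint open unions of leaves, and $\bigcup O_i$ has full volume. Each $\Lambda_i$ carries an ergodic SRB measure $\mu_i$, whose conditional measures on unstable manifolds are equivalent to the volume. For almost every point of $O_i$, the forward time averages of a continuous function converge to its $\mu_i$-integral. By the density of weak stable manifolds in a basic set, every leaf in $O_i$ meets every open piece of a strong unstable manifold in $\Lambda_i$. Let $A_i$ be the winding cycle of $\mu_i$.

Let $J_t$, $j_t$ and $\Jac_t=J_tj_t$ be the absolute values of the determinants of $D\varphi_{-t}$ on $T\F$, $N$ and $TM$. Then
\begin{equation}\label{volume}
\int_D\Jac_t\,d\vol_D\leq C\qquad\text{for all plaques $D$ and all $t\geq0$.}
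\end{equation}
Indeed, $\varphi_{-t}$ contracts local strong unstable manifolds, so $\Jac_t$ has uniformly bounded ratios along them. The holonomy along them between plaques has bounded Jacobian \cite{An}. Hence the integral in \eqref{volume} is at most a constant times $\int_M\Jac_t=\vol(M)$.

One singular value of $D\varphi_{-t}|_{T\F}$ is comparable to $1$, and the others are at least $C^{-1}e^{\kappa t}$. Therefore
\begin{equation}\label{sing}
\bigl\lVert{\textstyle\bigwedge^k}D\varphi_{-t}|_{T\F}\bigr\rVert\leq CJ_t\ \ \text{for all $k$},\qquad\leq Ce^{-\kappa t}J_t\ \ \text{for $k\leq m-2$}.
\end{equation}

\subsection{The computation}
\begin{prop}\label{dens}
Let $0<r\leq\rho-1$.
\begin{enumerate}
\item $H^k_r(\F;L)=0$ for $k\leq m-2$.
\item The map $\eta\mapsto(\int_{O_i}\eta)_i$ is an isomorphism $H^m_r(\F;L)\simeq\C^a$.
\item $\dim H^{m-1}_r(\F;L)=a$.
\item The map $H^{m-1}_r(\F;L)\to H^1(M;\C)^*$ sending $[\gamma]$ to $c\mapsto\int_Mc\wedge\gamma$ has as its image the span of $A_1,\ldots,A_a$.
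\end{enumerate}
\end{prop}

\begin{proof}
For the coefficient $L$, \eqref{volume} and \eqref{sing} give $\Theta_{r_0}(t)\leq Ce^{-r_0\kappa t}$ for every $r_0>0$. So Theorem \ref{general} applies, and the cohomology does not depend on $r$. We may assume $r<1$. Fix a large $t$.

1. For $k\leq m-2$ we have $\Theta^k_0(t)\leq Ce^{-\kappa t}$. Apply Remark \ref{vanish}.

2. In degree $m$, the operator $T$ is an average of pullbacks of top forms by orientation preserving diffeomorphisms. So it preserves positivity and integrals, and does not increase the $L^1$ norm. Combine \eqref{half} with the inequality $\lVert\eta\rVert_{C^0}\leq\epsilon\lVert\eta\rVert_r+C_\epsilon\lVert\eta\rVert_{L^1}$ and iterate. We get
\begin{equation}\label{power}
\lVert T^n\eta\rVert_r\leq(\tfrac34)^n\lVert\eta\rVert_r+C\lVert\eta\rVert_{L^1}.
\end{equation}

Let $v$ be a linear form on $H^m_r(\F;L)$, regarded as a linear form on $\Omega^m_r$. It is bounded for $\lVert\cdot\rVert_r$ since $v=v\circ p$, and $v\circ T=v$ by \eqref{homotopy}. Letting $n\to\infty$ in \eqref{power} gives $\lvert v(\eta)\rvert\leq C\lVert\eta\rVert_{L^1}$. So $v$ is integration against a function in $L^\infty(M)$.

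Since $v$ kills exact forms, this function depends only on $y$ in each chart. It is thus a holonomy invariant function on transversals, defined almost everywhere. By the absolute continuity of the conditional measures, it is defined $\mu_i$-almost everywhere, and it is flow invariant. By ergodicity it is constant $\mu_i$-almost everywhere, hence almost everywhere on some open piece of a strong unstable manifold in $\Lambda_i$. This piece meets every leaf in $O_i$ and holonomy maps are $C^1$. So the function is constant almost everywhere on $O_i$.

Conversely, integration over $O_i$ kills exact forms, by Fubini's theorem and Stokes' theorem on plaques. These $a$ linear forms are independent. This proves 2.

3. For $s\geq0$ consider the coefficient $L_s=L\otimes\lvert L\rvert^s$. For $s>0$ it satisfies $\Theta_0(t')\leq C\sup j_{t'}^s$, which tends to $0$ as $t'\to\infty$. So $H^*_r(\F;L_s)=0$ by Remark \ref{vanish}.

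Identify $L_s$ with $L$ by a Riemannian metric. With our fixed $t$, the operator $T_s$ for $L_s$ then depends continuously on $s$ in the operator norm of $B_r$. For small $s$, let $\Pi_s$ be its spectral projection for the circle used to define $\Pi$. It has the same rank as $\Pi$ in each degree. The proof of \eqref{reduce} applies to $\Pi_s$, so $\im\Pi_s$ is an acyclic complex for small $s>0$. Hence $\im\Pi$ has Euler characteristic $0$. Now 3 follows from 1 and 2.

4. Let $\alpha$ be the continuous leafwise $1$-form with $\alpha(X)=1$ which vanishes on the strong stable bundle. Let $\gamma\in\Omega^{m-1}_r$ be closed and $c$ be a smooth closed $1$-form on $M$. Since $\varphi_s^*c-c$ is exact, $\int c\wedge\gamma=\int\varphi_s^*c\wedge\gamma$. Only the restriction of $\varphi_s^*c$ to $T\F$ enters, and this equals $(c(X)\circ\varphi_s)\alpha+O(e^{-\kappa s})$. Averaging over $s\in[0,s_0]$ and letting $s_0\to\infty$, we get
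\begin{equation}\label{wind}
\int_Mc\wedge\gamma=\sum_iA_i(c)\int_{O_i}\alpha\wedge\gamma.
\end{equation}
So the image lies in the span of the $A_i$.

For the converse take a smooth top form $\eta_0\geq0$ of integral $1$ supported in $O_i$. By \eqref{power}, a subsequence of the averages $\frac1n\sum_{j<n}T^j\eta_0$ converges uniformly to some $\eta\in B_r$. We have $T\eta=\eta$, hence $\eta\in\Omega^m_r$. Also $\eta\geq0$, $\int\eta=1$, and $\eta$ vanishes outside $O_i$.

The form $\gamma=S\eta$ vanishes outside $O_i$ and is closed by \eqref{homotopy}. For a top form $\eta'$ we have $\alpha\wedge\iota_X\eta'=\eta'$. So \eqref{TS} gives
\begin{equation*}
\int_{O_i}\alpha\wedge\gamma=t+\int_M\alpha\wedge S_0U_t\eta.
\end{equation*}
The last term is bounded independently of $t$, because $S_0$ is bounded on $L^1$ and $\lVert U_t\eta\rVert_{L^1}=1$. As $t$ is large, the sum is nonzero. By \eqref{wind}, $A_i$ lies in the image.
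\end{proof}

\section{Computation for codimension one Anosov flows}
In this section we prove Theorem \ref{Cthm}. Now $q=1$ and $L=N^*$.

\begin{lem}
The foliation $\F$ is of class $C^{\infty,\rho}$ for some $\rho\in(1,2)$.
\end{lem}

\begin{proof}
Since the unstable bundle is one dimensional, $T\F$ is $C^{1+\epsilon}$ for some $\epsilon\in(0,1)$; see \cite{Has}. In suitable smooth coordinates on $M$, the leaf through $(0,y)$ is the graph of a function $g(\cdot,y)$. The function $g$ is $C^{1+\epsilon}$ and $\partial_yg\neq0$. By the stable manifold theorem, $g(\cdot,y)$ is bounded in $C^j$ for every $j$, uniformly in $y$.

The second difference $g(\cdot,y+s)-2g(\cdot,y)+g(\cdot,y-s)$ is therefore $O(\lvert s\rvert^{1+\epsilon})$ in $C^0$ and $O(1)$ in every $C^j$. By interpolation it is $O(\lvert s\rvert^\rho)$ in every $C^j$, for any $\rho\in(1,1+\epsilon)$. The characterization of $C^\rho$ by second differences in the coordinate directions shows that all $\partial_x^ag$ are $C^\rho$. Take $\Phi(x,y)=(x,g(x,y))$.
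\end{proof}

\begin{proof}[Proof of Theorem \ref{Cthm}]
Since $j_t=n_t$, for the trivial coefficient \eqref{sing} gives $e^k_tn_t\leq C\Jac_t$. By \eqref{volume}, $\Theta_{r_0}(t)\leq Ce^{-(r_0-1)\kappa t}$ for $r_0>1$. Theorem \ref{general} gives the Hodge decomposition for $1<r\leq\rho$.

Let $\mathcal C^*$ be the sheaf of forms on $M$ which in the charts read $\omega_0+\omega_1\wedge dy$. Here $\omega_0$ and $\omega_1$ are forms in the $dx_i$ with coefficients of class $C^{\infty,r}$ and $C^{\infty,r-1}$ respectively. This condition is independent of the chart, and $\mathcal C^*$ is preserved by the distributional exterior derivative. It contains the smooth forms and is a module over the smooth functions.

The contraction $x\mapsto sx$ gives a local homotopy equivalence from $\mathcal C^*$ to the complex $d\colon C^r\to C^{r-1}dy$ on an interval. So $\mathcal C^*$ is a fine resolution of the constant sheaf, and $\mathcal C^*(M)$ computes $H^*(M;\C)$. Restriction to the leaves gives an exact sequence of complexes
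\begin{equation*}
0\to\Omega^{*-1}_{r-1}(\F;L)\to\mathcal C^*(M)\to\Omega^*_r(\F;\C)\to0.
\end{equation*}
By Proposition \ref{dens}, its long exact sequence gives $H^k(M)\simeq H^k_r(\F)$ for $k\leq m-2$, and
\begin{multline*}
0\to H^{m-1}(M)\to H^{m-1}_r(\F)\to\C^a\xrightarrow{\ f_1\ }H^m(M)\\
\to H^m_r(\F)\to\C^a\xrightarrow{\ f_2\ }H^{m+1}(M)\to0.
\end{multline*}
By Poincar\'e duality and Proposition \ref{dens}.4, the map $f_1$ has rank $w$. The map $f_2$ has rank $1$. The dimensions follow.
\end{proof}

For the geodesic flow of a negatively curved closed manifold, the only SRB measure is the Liouville measure. Its contraction with $X$ is a multiple of a power of the differential of the contact form, which is exact. Hence $a=1$ and $w=0$, as claimed in the introduction.

\section{Computation for hyperbolic manifolds}\label{hyp}
In this section we prove Theorem \ref{D}. Write $\Sigma=\Gamma\backslash\Hy^{n+1}$ and identify $T^1\Hy^{n+1}$ with $\Hy^{n+1}\times S^n$, so that the leaves are $\Hy^{n+1}\times\{b\}$. Let $\pi\colon T^1\Sigma\to\Sigma$ be the projection.

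For a Fr\'echet $\Gamma$-module $W$, let $C^*(W)$ be the complex of $\Gamma$-equivariant $W$-valued forms on $\Hy^{n+1}$, and let $H^*(W)$ be its cohomology. Then
\begin{equation*}
C^*(\C)=\Omega^*(\Sigma),\qquad C^*(\Omega^j(S^n))=\Omega^*(\F;{\textstyle\bigwedge^j}N^*).
\end{equation*}
A short exact sequence of modules with a continuous linear splitting gives a short exact sequence of complexes, by a partition of unity on $\Sigma$.

We use the following result \cite{Be,Br}. Let $P_n$ act on the spherical harmonics of degree $l$ by $l(l+1)\cdots(l+n-1)$. Then $\mathcal Pf=(P_nf)\vol_{S^n}$ defines a map $C^\infty(S^n)\to\Omega^n(S^n)$ which commutes with orientation preserving M\"obius transformations. Let $Z$ be the space of $n$-forms of integral zero. We obtain two exact sequences of $\Gamma$-modules, both with continuous linear splittings:
\begin{equation*}
0\to Z\to\Omega^n(S^n)\xrightarrow{\ \int\ }\C\to0,\qquad0\to\C\to C^\infty(S^n)\xrightarrow{\ \mathcal P\ }Z\to0.
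\end{equation*}
Let $\partial\colon H^{k-1}(\Sigma)\to H^k(Z)$ and $\partial'\colon H^k(Z)\to H^{k+1}(\Sigma)$ be their connecting maps.

\begin{lem}\label{conn}
The map $\partial$ is bijective for $k\leq n+1$, $k\neq n$. For $k=n$ it is injective with one dimensional cokernel. There is a constant $c\neq0$ such that $\mathcal P[\alpha\wedge\pi^*\gamma]=c\,\partial[\gamma]$ for every closed form $\gamma$ on $\Sigma$.
\end{lem}

\begin{proof}
Apply Proposition \ref{dens} with $m=n+1$, $a=1$ and $A_1=0$. We get $H^k(\Omega^n(S^n))=0$ for $k<n$. In degree $n$ the cohomology is one dimensional. It maps to $0$ in $H^n(\Sigma)$, by part 4 applied to pullbacks of closed $1$-forms on $\Sigma$. In degree $n+1$ it maps isomorphically to $H^{n+1}(\Sigma)$. The first two assertions follow from the long exact sequence.

The visual probability measures define $\nu\in C^0(\Omega^n(S^n))$, and $\partial[\gamma]=[d\nu\wedge\gamma]$. In the ball model
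\begin{equation*}
\nu_z=e^{n\phi_z}\nu_0,\qquad e^{\phi_z(b)}=\frac{1-\lvert z\rvert^2}{\lvert z-b\rvert^2}.
\end{equation*}
At $z=0$ we have $\alpha=2\sum b_i\,dz_i$ and $d\nu=n\alpha\,\nu_0$. Since $P_nb_i=n!\,b_i$, we get $\mathcal P\alpha=c\,d\nu$ at $z=0$ with $c\neq0$. By M\"obius equivariance this holds everywhere. The form $\alpha=d_z\phi_z$ is leafwise closed, so the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Consider the long exact sequence
\begin{equation*}
H^{k-1}(Z)\xrightarrow{\partial'}H^k(\Sigma)\xrightarrow{\pi^*}H^k(\F)\xrightarrow{\mathcal P}H^k(Z)\xrightarrow{\partial'}H^{k+1}(\Sigma).
\end{equation*}
By Lemma \ref{conn}, $\im\partial\subset\im\mathcal P=\ker\partial'$. So $\partial'=0$ on $H^k(Z)$ for $k\neq n$.

The leafwise volume form $\omega_0=\pi^*\vol_\Sigma$ is exact, because $d\iota_X\omega_0=-n\omega_0$. Hence $\partial'$ maps $H^n(Z)$ onto $H^{n+1}(\Sigma)$, and by counting dimensions its kernel is $\im\partial$.

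Thus $\ker\pi^*=H^{n+1}(\Sigma)$, and $\mathcal P$ identifies $H^k(\F)/\im\pi^*$ with $\im\partial\simeq H^{k-1}(\Sigma)$ for every $k\leq n+1$. By Lemma \ref{conn}, the classes $[\alpha\wedge\pi^*\gamma]$ give a complement of $\im\pi^*$, isomorphic to $H^{k-1}(\Sigma)$.
\end{proof}

\section{Application: total minimizability in all dimensions}
We keep the notations of Section \ref{hyp}. Let $d_S$ be the exterior derivative of $S^n$. An \emph{invariant $1$-current} is a $\Gamma$-invariant continuous linear form on $\Omega^1(S^n)$. The first lemma is Haefliger's criterion \cite{Hae}. Theorem \ref{A} turns it from an approximate statement into an exact one.

\begin{lem}\label{crit}
A metric of $T\F$ with volume form $\omega$ is minimizable if and only if $\int_\Sigma c(d_S\omega)=0$ for every invariant $1$-current $c$.
\end{lem}

\begin{proof}
By the theorem of Rummler and Sullivan \cite{Ru,Su}, the metric is minimizable if and only if $\omega$ extends to a form $\tilde\omega$ on $T^1\Sigma$ such that $d\tilde\omega$ vanishes whenever $n+1$ of its arguments are tangent to $\F$. Decompose $\tilde\omega$ according to the product $\Hy^{n+1}\times S^n$. The condition says that $d_S\omega$ is exact in $C^{n+1}(\Omega^1(S^n))=\Omega^{n+1}(\F;N^*)$.

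By Theorem \ref{A} for the coefficient $N^*$, the exact forms make up a closed subspace. A continuous linear form which kills them is a distribution that is constant along the leaves. It therefore has the form $\eta\mapsto\int_\Sigma c(\eta)$ with $c$ an invariant $1$-current. Conversely, every such linear form kills exact forms. Apply the Hahn--Banach theorem.
\end{proof}

\begin{lem}\label{closed}
If $n\geq3$, every invariant $1$-current $c$ satisfies $c\circ d_S=0$.
\end{lem}

\begin{proof}
Let $G=\SO_0(n+1,1)$. The formula
\begin{equation*}
\langle\eta,\eta'\rangle=\int_{\Gamma\backslash G}c(g\eta)\,\overline{c(g\eta')}\,dg
\end{equation*}
defines a continuous, $G$-invariant, nonnegative Hermitian form on $\Omega^1(S^n)$. Let $W$ be the orthogonal of the exact forms. It is a closed $G$-invariant subspace. It suffices to show $W=\Omega^1(S^n)$. For then $\langle d_Sf,d_Sf\rangle=0$, which forces $c(d_Sf)=0$.

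Since $n\geq3$, the representation $\C^n$ of $\SO(n)$ is irreducible. It occurs exactly once in the space $\mathcal H_l$ of spherical harmonics of degree $l\geq1$ on $S^n$. By Frobenius reciprocity, $\mathcal H_l$ occurs exactly once in $\Omega^1(S^n)$, namely as $d_S\mathcal H_l$. So the exact and the coclosed forms have no $\SO(n+1)$-type in common, and $W$ contains all coclosed forms.

By $G$-invariance, $W$ contains the coclosed forms of each metric $e^{2\phi_z}g_{S^n}$. These are the forms $e^{(2-n)\phi_z}\eta$ with $\eta$ coclosed for the round metric. Let $u$ be a distributional $1$-form which annihilates $W$ under the round $L^2$ pairing. Then $e^{(2-n)\phi_z}u$ annihilates all coclosed forms, so it is closed for every $z$.

Taking $z=0$ gives $d_Su=0$. Differentiating in $z$ at $0$ and using $n\neq2$ gives $d_Sb_i\wedge u=0$ for all $i$. The forms $d_Sb_i$ span the cotangent bundle, so $u=0$. Hence $W=\Omega^1(S^n)$.
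\end{proof}

\begin{proof}[Proof of Theorem \ref{Ethm}]
The case $n=1$ is proved in \cite{MT}. The case $n\geq3$ follows from Lemmas \ref{crit} and \ref{closed}.

Let $n=2$. As in the proof of Lemma \ref{crit}, the dual of $H^3(\F;\C)$ consists of the maps $\omega\mapsto\int_\Sigma u(\omega)$, where $u$ is a $\Gamma$-invariant distribution on $S^2$. Since $\omega_0$ is exact, every such $u$ satisfies $u(1)=0$.

The Hodge star on $1$-forms of $S^2$ is conformally invariant, and $\Omega^1(S^2)=d_SC^\infty\oplus{*}d_SC^\infty$. So $c(d_Sf+{*}d_Sf')=u(f)$ defines an invariant $1$-current with $c\circ d_S=u$. Thus the distributions $c\circ d_S$ fill the whole dual of $H^3(\F;\C)$. By Lemma \ref{crit}, a metric is minimizable if and only if its volume form is leafwise exact.

By Theorem \ref{D}, $\dim H^3(\F;\C)=b_2(\Sigma)=b_1(\Sigma)$. Every positive leafwise $3$-form is the volume form of a metric, and these forms span $\Omega^3(\F;\C)$. Hence all metrics are minimizable if and only if $b_1(\Sigma)=0$.
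\end{proof}

\end{document}
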